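\documentclass[a4paper,12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=25mm]{geometry}

\newcommand{\A}{{\cal A}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Os}{{\cal O}}
\newcommand{\Hs}{{\cal H}}
\newcommand{\Ps}{{\cal P}}
\newcommand{\Zs}{{\cal Z}}
\newcommand{\bL}{\bar\Lambda}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Computing minimal left ideals in simple algebras\\ over $\F_q(x,y)$}
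\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm that takes the structure constants of a central
simple algebra $\A$ over $\F_q(x,y)$, of degree prime to $q$, and returns
an isomorphism of $\A$ with a full matrix algebra over a division algebra.
In particular, it decides whether $\A$ has zero divisors. The method rests
on an exact formula for the index, valid over the function field of every
surface over a finite field: the index is the least positive rank of a
Frobenius-invariant element in the Grothendieck group of an order of
finite global dimension. The algorithm also handles non-central simple
algebras, provided that the Tate conjecture holds for the centre. In this
generality polynomial time is impossible: we exhibit algebras all of whose
zero divisors have exponentially large degree.
\end{abstract}

\bigskip
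\noindent
\textbf{Mathematics Subject Classification:} 68W30, 16Z05, 16K50, 14F22

\section{Introduction}

To decompose a finite dimensional algebra one has to find its radical, the
simple components of the quotient by the radical, and a minimal left ideal
in each component. Over $\F_q(x_1,\dots,x_m)$, Ivanyos, R\'onyai and
Sz\'ant\'o \cite{IRSz} gave algorithms for the first two tasks. Progress
on the third has concerned $m=1$. Ivanyos, Kutas and R\'onyai \cite{IKR}
solved it in polynomial time, with an oracle for factoring polynomials
over finite fields, for algebras isomorphic to $M_n(\F_q(x))$. Their tool
is a maximal order over the projective line. Many further central simple
$\F_q(x)$-algebras were treated in \cite{GKLN}. Here we take up the case
$m=2$. As far as we know, no algorithm of any complexity was available
there, even for deciding whether a central simple algebra of dimension
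$16$ is a division algebra.

Algebras will be given by structure constants. Let $\A$ be simple, with
centre $K$. Then $\A\cong M_s(\Delta)$ for a division algebra $\Delta$.
The {\em degree} of $\A$ is $n=\sqrt{\dim_K\A}$, the {\em index} is
$\ind\A=\sqrt{\dim_K\Delta}$, and the {\em period} $\per\A$ is the order
of $\A$ in the Brauer group. The {\em rank} of $a\in\A$ is
$\dim_K(\A a)/n$. It is a multiple of the index, and $\A a$ is a minimal
left ideal exactly when the two are equal. From a minimal left ideal one
gets an isomorphism $\A\cong M_s(\Delta)$ by linear algebra. So a search
through $\A$ solves the problem as soon as the index is known. Over a
global field the index equals the period and can be read off from the
Hasse invariants. What remains there is a question of efficiency, for
which see \cite{IKR,KM}.

Over function fields of surfaces the index itself is the difficulty. For
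algebraically closed constants, de Jong \cite{dJ} proved that it still
equals the period. For real constants see Benoist \cite{Ben}. For finite
constants, Lieblich proved equality for unramified algebras of period
prime to the characteristic \cite{L08}, and the bound
$\ind\A\mid(\per\A)^2$ in general \cite{L15}. The bound is sharp, and it
does not say which of the possible values occurs for a given algebra. We
determine this value.

The paper is organized as follows. Section~\ref{sec:orders} introduces
{\em models} of $\A$, which are orders over smooth projective surfaces,
and constructs {\em regular} ones, which have finite global dimension. In
Section~\ref{sec:formula} we prove our main structural result.

\begin{theorem}\label{thm:formula}
Let $K$ be the function field of a surface over a finite field $k$, and
let $\A$ be a central simple $K$-algebra of degree prime to the
characteristic. Then $\A$ has a regular model $(S,\Lambda)$. For every
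regular model, $\ind\A$ is the least positive rank of a
Frobenius-invariant element in the Grothendieck group of coherent
$\Lambda\otimes_k\bar k$-modules.
\end{theorem}

This Grothendieck group need not be finitely generated. In
Section~\ref{sec:compute} we show that the formula can nevertheless be
evaluated in a computable finite group. Section~\ref{sec:alg} then gives
the following.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm with the following properties. Its
input is a simple $\F_q(x,y)$-algebra $\A$ whose degree over its centre
$K$ is prime to $q$. Its output is the index of $\A$, a minimal left
ideal, and an isomorphism of $\A$ with a full matrix algebra over a
division algebra. It halts if $K=\F_q(x,y)$. More generally, it halts
whenever the Tate conjecture for divisors holds for $K$.
\end{theorem}

The output is correct without any conjecture. Combined with \cite{IRSz},
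the theorem completes the decomposition of every $\F_q(x,y)$-algebra whose
simple components satisfy these two conditions. The condition on the
degree is automatic if the square of the characteristic exceeds the
dimension. In Section~\ref{sec:lower} we show that no algorithm can have
the scope of Theorem~\ref{thm:main} and run in polynomial time, when
polynomials are written densely.

\begin{theorem}\label{thm:lower}
For odd $q$ there are a constant $c>0$ and, for all large $j$, a simple
$\F_q(x,y)$-algebra $\A_j$ of dimension $16j$, given by structure
constants of degree $O(j)$, with the following properties. The centre
$K_j$ is the function field of an abelian surface, and
$\A_j\cong M_2(K_j)$. Every zero divisor of $\A_j$ has a coordinate whose
numerator or denominator has degree at least $q^{cj}$.
\end{theorem}

Several ideas come from earlier work. Lieblich \cite{L08,L11,L15}
introduced the use of root stacks in this problem, and the strategy of
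applying the Lang--Weil estimate to a geometrically irreducible family of
twisted sheaves. Removing obstructions by elementary transformations goes
back to Artamkin \cite{Art} and de Jong \cite{dJ}. Our passage from a
chain of families to a Galois-stable component is analogous to the work of
Koll\'ar and Tian on one-cycles \cite{KT}. The new points are that a
condition in the Grothendieck group suffices, so that no irreducibility
theorem for moduli spaces is needed, and that this condition is decidable.
A phenomenon related to Theorem~\ref{thm:lower} was found by Prestel
\cite{Pre} for quadratic forms over $\mathbb R(x,y)$.

Our results have two limitations. Degrees divisible by the characteristic
are not covered. Also, the algorithm uses unbounded searches, and we prove
no upper bound on its running time. Theorem~\ref{thm:lower} does not
exclude a fast algorithm for central algebras, or for the index alone.

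\section{Orders over surfaces}\label{sec:orders}

\subsection{Preliminaries}

Let $k$ be a finite field of characteristic $p$. Let $K$ be a finitely
generated extension of transcendence degree $2$ in which $k$ is
algebraically closed, and let $\A$ be a central simple $K$-algebra of
degree $n$ prime to $p$. A bar denotes extension of constants to $\bar k$,
and $\sigma$ is the Frobenius automorphism of $\bar k/k$. If $\sigma$ acts
on an abelian group $H$, we write $H_\sigma=H/(\sigma-1)H$.

\begin{definition}
A {\em model} of $\A$ is a pair $(S,\Lambda)$. Here $S$ is a smooth
projective $k$-surface with function field $K$, and $\Lambda$ is a sheaf
of $\Os_S$-algebras, locally free of finite rank, with generic fibre
$B=M_s(\A)$ for some $s$ prime to $p$. A {\em module} is a coherent right
module, and a {\em bundle} is a locally projective module. The model is
{\em regular} if every $\bL$-module has a finite resolution by bundles.
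\end{definition}

We write $N=sn$ for the degree of $B$. The {\em rank} of a module is the
dimension of its generic fibre divided by $N$. Thus $\rk\Lambda=N$, and
the ranks of $\Lambda$-modules are multiples of $\ind\A$. Let $G$ be the
Grothendieck group of $\bL$-modules. Let $\iota(S,\Lambda)$ be the least
positive rank of a $\sigma$-invariant element of $G$. A simple $B$-module
is the generic fibre of a $\Lambda$-module, so for every model
\begin{equation}\label{eq:divides}
\iota(S,\Lambda)\mid\ind\A .
\end{equation}

The {\em Tate conjecture for divisors} states that the rank of the
N\'eron--Severi group $\NS\bar S$ equals the number of eigenvalues of
$\sigma$ on $H^2(\bar S,\Q_\ell(1))$ that are roots of unity. Its truth
depends only on $K$. It holds for rational surfaces, and for abelian
surfaces by \cite{Tate}. We use the following known results.

\begin{proposition}\label{prop:facts}
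\begin{enumerate}
\item[(a)] (Tsen) A finite dimensional division algebra over the function
field of a curve over $\bar k$ is commutative.
\item[(b)] (\cite{dJ}) The index of $\bar B$ equals its period.
\item[(c)] The reduced norm $K_1(\bar B)\to\bar K^*$ is an isomorphism.
\item[(d)] (\cite{Lang,LW}) On the $\bar k$-points of an abelian variety
over $k$, the map $\sigma-1$ is surjective. A geometrically irreducible
$k$-variety has points over every sufficiently large finite extension of
$k$.
\item[(e)] (\cite{MO}) Given a variety $Y$ over $\bar k$ and an integer
$m$ prime to $p$, one can compute the order of $H^1(Y,\mu_m)$.
\item[(f)] (\cite[Remark 8.34]{PTvL}, with \cite{MO}) There is an
algorithm that computes $\NS\bar S$ and the class in it of any divisor. It
halts if the Tate conjecture for divisors holds for $S$.
\end{enumerate}
\end{proposition}

For (c), the finite extensions of $\bar K$ are $C_2$ fields, so all reduced
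norms over them are surjective. By Yanchevskii \cite{Yan}, this also gives
injectivity.

All objects over $\bar k$ that we compute with are defined over finite
fields and are given by equations or finite presentations. Kernels,
cokernels, supports, normalizations and smoothness are computable, see
\cite[Part II]{MO}. So are the composition factors of a module over a
finite dimensional algebra over a finite field \cite{Ron}. If an object
with a testable property is known to exist, we find it by search. In
particular the models of $\A$ can be listed. An equality in a Grothendieck
group of modules follows from finitely many short exact sequences, so true
equalities can be listed too.

\subsection{Regular models}

\begin{proposition}\label{prop:regular}
The algebra $\A$ has a regular model.
\end{proposition}

\begin{proof}
By resolution of singularities, choose $S$ and a strict normal crossings
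divisor $D=D_1+\dots+D_h$ such that $\A$ extends to an Azumaya algebra on
$S\setminus D$. This algebra has a class in $H^2(S\setminus D,\mu_n)$. Let
$\pi:{\cal S}\to S$ be the stack of $n$th roots along the $D_i$, so that
$\pi^*D_i=n{\cal D}_i$. It is smooth and has abelian stabilizers of order
prime to $p$. Hence $\pi_*$ is exact on coherent sheaves. Pulling back
multiplies the residues of our class by $n$, and so kills them. By purity
the class extends to $\cal S$, compare \cite[Proposition 3.2.1]{L11}.

Consider sheaves on $\cal S$ twisted by this class \cite{L08}. At the
generic point there is one with endomorphism algebra $\A$. Extend it to a
coherent twisted sheaf and take the double dual. The result ${\cal V}_0$
is locally free, since $\cal S$ is regular of dimension $2$. Put
$$
{\cal V}={\cal V}_0\otimes\bigoplus_{0\le a_i<n}
\Os\Big(\sum_i a_i{\cal D}_i\Big),\qquad
\Lambda=\pi_*{\cal E}nd({\cal V}).
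$$
Then $\Lambda$ is reflexive, hence locally free on $S$, and its generic
fibre is $M_{n^h}(\A)$.

Two irreducible projective representations of an abelian group with the
same multiplier differ by a character. The line bundles in the sum provide
all characters of all stabilizers. So every geometric fibre of $\cal V$
contains all irreducible representations of the stabilizer with the given
multiplier. It follows, as in \cite{OS}, that $\cal V$ generates the
twisted sheaves over each affine open $W\subseteq S$. Over $W$, locally
free twisted sheaves are projective objects, because $\pi_*$ is exact.
Thus $\pi_*{\cal H}om({\cal V},-)$ identifies coherent twisted sheaves
over $W$ with finitely generated $\Lambda(W)$-modules. Second syzygies on
$\cal S$ are locally free, so $\Lambda(W)$ has global dimension at most
$2$. The same holds over $\bar k$. Finally, every $\bL$-module is a
quotient of a sum of copies of some $\bL(-a)$. Two such steps give a
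resolution by bundles.
\end{proof}

\section{A formula for the index}\label{sec:formula}

In this section $(S,\Lambda)$ is any model. We prove the following descent
statement.

\begin{proposition}\label{prop:descent}
If $e$ is a $\sigma$-invariant element of the Grothendieck group of
$\bL$-bundles, then $\ind\A$ divides $\rk e$.
\end{proposition}

First we turn invariance into a chain of deformations. Let $\sim$ be the
equivalence relation generated by declaring two $\bL$-bundles equivalent
if they are fibres of a bundle on $\bar S\times\mathbb A^1$.

\begin{lemma}\label{lem:chain}
For $e$ as above there is a $\bL$-bundle $E$ with $E\sim\sigma E$ whose
rank $r$ satisfies $r\ge2$, $p\nmid r$ and $r\equiv\rk e\pmod{\ind\A}$.
\end{lemma}

\begin{proof}
The relation $\sim$ respects direct sums, so its classes form a
commutative monoid. An extension of bundles with class $\xi$ is equivalent
to the direct sum, by the family with class $t\xi$. Hence the Grothendieck
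group maps to the group completion of the monoid. So $[E']=[E'']$ implies
$E'\oplus W\sim E''\oplus W$ for some bundle $W$.

Every bundle is defined over a finite field. It is therefore a direct
summand of a bundle defined over $k$, namely a sum of its conjugates.
Consequently $e+[W_1]=[E_1]$ for bundles $E_1$ and $W_1$ with $W_1$
defined over $k$. Now $[E_1]=[\sigma E_1]$, so
$E_1\oplus W_2\sim\sigma E_1\oplus W_2$, and we may take $W_2$ to be
defined over $k$ as well. Bundles defined over $k$ have rank divisible by
$\ind\A$. As $p\nmid N$, the bundle $E=E_1\oplus W_2\oplus\bL^j$ has the
required properties for a suitable $j$.
\end{proof}

Next we remove the obstructions to deformation. Let $E$ be a bundle of
rank $r\ge2$ prime to $p$. The sheaf $\Hs(E)$ of its
$\bL$-endomorphisms is locally free over $\Os$, and its formation commutes
with base change. Over $\Os$ the bundle $E$ has rank $Nr$, which is prime
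to $p$. So the trace gives a splitting
$$\Hs(E)=\Os\oplus\Hs_0(E).$$
We call $E$ {\em unobstructed} if $H^2(\Hs_0(E))=0$.

Let $Z\subset S(\bar k)$ be a finite $\sigma$-stable set of points at
which $\bL$ is Azumaya. Let $b:S'\to S$ be the blow-up of $Z$, with
exceptional curves $C_z$, and put $\Lambda'=b^*\Lambda$. The pair
$(S',\Lambda')$ is again a model. For $z\in Z$ we have
$\bL/\mathfrak m_z^2\bL\cong M_N(\Os/\mathfrak m_z^2)$. Let $J_z$ be the
indecomposable projective module over this ring. For a family $\lambda$ of
surjective homomorphisms $\lambda_z:E\to J_z$, put
$$E^\lambda=\ker\Big(b^*E\to\bigoplus_{z\in Z}b^*J_z\Big).$$
Over the completed local ring at $z$ we can write $E=E'\oplus E''$, where
$\lambda_z$ kills $E'$ and $E''$ has rank one. There
\begin{equation}\label{eq:local}
E^\lambda=b^*E'\oplus b^*E''(-2C_z).
\end{equation}
So $E^\lambda$ is a $\bar\Lambda'$-bundle of rank $r$. Its determinant
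over $\Os$ is $(b^*\det E)(-2N\sum_z C_z)$.

\begin{lemma}\label{lem:unobstructed}
Given finitely many bundles of rank $r$, one can choose $Z$ so that each
of them has an unobstructed modification $E^\lambda$.
\end{lemma}

\begin{proof}
By Serre duality we need $\Hom(\Hs_0(E^\lambda),\omega_{\bar S'})=0$. An
element $\varphi$ of this space restricts to a map
$\Hs_0(E)\to\omega_{\bar S}$ on $\bar S\setminus Z$. This map extends over
the finite set $Z$. So $\varphi$ may be viewed as an element of the finite
dimensional space $\Phi=\Hom(\Hs_0(E),\omega_{\bar S})$.

Let $z\in Z$, and let $h$ be a homomorphism $E''\to E'$ over the completed
local ring. By \eqref{eq:local}, $b^*h$ is a section of
$\Hs_0(E^\lambda)(-2C_z)$. Hence $b^*\varphi(h)$ is a section of
$\omega_{\bar S'}(-2C_z)=b^*\omega_{\bar S}(-C_z)$, and $\varphi(h)$
vanishes at $z$. The fibre of $\Hs_0(E)$ at $z$ is the space of
$r\times r$ matrices of trace zero. We have shown that $\varphi(z)$ kills
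all nilpotent matrices whose kernel is the hyperplane determined by
$\lambda_z$.

Nilpotent matrices of rank one span the matrices of trace zero. So for any
nonzero $\varphi\in\Phi$ we can choose a new point $z$ with
$\varphi(z)\ne0$, and then $\lambda_z$, so that $\varphi$ violates this
linear condition. After at most $\dim\Phi$ such choices no nonzero element
of $\Phi$ is left. Do this for each of the given bundles. Let $Z$ consist
of all the chosen points and their conjugates, and choose the remaining
$\lambda_z$ arbitrarily.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:descent}]
Take $E$ and $r$ from Lemma~\ref{lem:chain}. We must show that
$\ind\A\mid r$. There are bundles $E=E_0,E_1,\dots,E_l=\sigma E$, with
$l\ge1$, and families ${\cal E}_i$ over $\mathbb A^1$ having $E_{i-1}$ and
$E_i$ as fibres. Choose $Z$ for $E_0,\dots,E_l$ by
Lemma~\ref{lem:unobstructed}.

The pairs $(t,\lambda)$, with $t\in\mathbb A^1$ and $\lambda$ a family of
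surjections from the fibre ${\cal E}_{i,t}$, form an open subset of a
vector bundle over $\mathbb A^1$. The modifications
${\cal E}_{i,t}^\lambda$ form a flat family over it. By semicontinuity the
unobstructed ones form an open, hence irreducible, subset $Y_i$. It
contains all unobstructed modifications of $E_{i-1}$ and of $E_i$, and
both of these exist.

Fix an ample line bundle on $S'$. All members of the families $Y_i$ have
the same Hilbert polynomial. They also have the same determinant $\cal L$,
because $\Pic(\bar S\times\mathbb A^1)=\Pic\bar S$. For the same reason
$\det\sigma E\cong\det E$, so $\cal L$ is a $k$-point of the Picard scheme
of $S'$. Choose $a$ so large that for every member $F$ the twist $F(a)$ is
globally generated and has no higher cohomology. Let $h=\dim H^0(F(a))$.

Let $Q$ be the $k$-scheme of quotients of $\Lambda'$-modules
$$\Lambda'(-a)^h\twoheadrightarrow F$$
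in which $F$ is an unobstructed bundle with the given Hilbert polynomial,
with determinant $\cal L$, and with $H^1(F(a))=0$. Being a quotient of
$\Lambda'$-modules and having a given determinant are closed conditions,
and the other conditions are open. So $Q$ is a locally closed subscheme of
Grothendieck's Quot scheme.

We claim that $Q$ is smooth. Let $R'\to R$ be a surjection of local Artin
$\bar k$-algebras with one-dimensional kernel. Let $F_R$ come from an
$R$-point of $Q$, and let $F$ be its closed fibre. On affine open sets
$F_R$ lifts to a bundle over $R'$, by lifting idempotents, and any two
lifts are isomorphic. So the obstruction to a global lift lies in
$H^2(\Hs(F))$, which the trace maps isomorphically to $H^2(\Os)$. Taking
determinants of the gluing maps shows that the trace of the obstruction is
the obstruction to lifting $\det F_R\cong{\cal L}_R$. This vanishes, so a
lift exists. Changing the lift by $\eta\in H^1(\Hs(F))$ changes its
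determinant by $\tr\eta$, and the trace onto $H^1(\Os)$ is surjective.
Hence some lift has determinant ${\cal L}_{R'}$. The $h$ generating
sections lift because $H^1(F(a))=0$, and they still generate by Nakayama's
lemma. This proves the claim.

The members of $Y_i$, together with $h$-tuples of generating sections,
form an open subset of a vector bundle over $Y_i$. Its image $Y_i'$ in
$\bar Q$ is irreducible. The sets $Y_i'$ and $Y_{i+1}'$ meet, in a point
given by a modification of $E_i$. So all the $Y_i'$ lie in one connected
component $Q_0$ of $\bar Q$. Take a point of $Y_1'$ given by a
modification of $E_0$. As $Z$ is $\sigma$-stable, its conjugate is given
by an unobstructed modification of $\sigma E_0=E_l$, and so lies in
$Y_l'$. Therefore $\sigma Q_0=Q_0$.

Thus $Q_0$ is defined over $k$. It is smooth and geometrically connected,
hence geometrically irreducible. By Proposition~\ref{prop:facts}(d) it has
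a point over the extension $k_j$ of degree $j$ for every large $j$. Such a
point gives a $B\otimes_kk_j$-module of rank $r$, which is a $B$-module of
rank $jr$. So $\ind\A$ divides $jr$ for two consecutive values of $j$, and
hence it divides $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Regular models exist by Proposition~\ref{prop:regular}. For a regular
model, the natural map from the Grothendieck group of $\bL$-bundles to $G$
is an isomorphism, by the resolution theorem \cite{Qui}. It commutes with
$\sigma$. Proposition~\ref{prop:descent} gives
$\ind\A\mid\iota(S,\Lambda)$, and \eqref{eq:divides} gives the converse.
\end{proof}

\section{Computing in the Grothendieck group}\label{sec:compute}

Again $(S,\Lambda)$ is any model. Suppose that we are given a
$\sigma$-stable reduced curve $D\subset\bar S$ whose components generate
$\NS\bar S$, such that $\bL$ is Azumaya on $U=\bar S\setminus D$. Then
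$\Pic U$ is a quotient of $\Pic^0\bar S$. It is therefore divisible, and
$(\Pic U)_\sigma=0$ by Proposition~\ref{prop:facts}(d).

\subsection{Torsion modules}

Let $G^1\subset G$ be the subgroup of elements of rank zero. Let $T$ be
the Grothendieck group of torsion $\bL$-modules, and $\Zs$ that of the
modules of finite length. The group $\Zs$ is free on the simple modules of
the fibres $\Lambda(z)=\bL/\mathfrak m_z\bL$, where $z\in S(\bar k)$.

For an irreducible curve $C\subset\bar S$ put
$\Lambda(C)=\bL\otimes\bar k(C)$, and let $P$ be a simple
$\Lambda(C)$-module. By Tsen's theorem $L_P=\End P$ is a field, finite
over $\bar k(C)$. Let $X_P$ be the smooth projective curve with function
field $L_P$, and $\phi:X_P\to C$ the natural map. Choose a vector bundle
$\Ps$ on $X_P$ with generic fibre $P$ that is stable under $\phi^*\bL$.
Its fibre at $t\in X_P$ is a $\Lambda(\phi(t))$-module. The class
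$P(t)\in\Zs$ of this fibre does not depend on $\Ps$, since lattices in the
same module have reductions with the same composition factors. We write
$F_P\in T$ for the class of $\phi_*\Ps$.

Quillen's localization and d\'evissage theorems \cite{Qui}, together with
Proposition~\ref{prop:facts}(c), give exact sequences
\begin{gather}
\bar K^*\stackrel{\partial}{\longrightarrow}T\longrightarrow G^1
\longrightarrow0,\label{eq:loc1}\\
\bigoplus_{C,P}L_P^*\longrightarrow\Zs\longrightarrow T\longrightarrow
\bigoplus_{C,P}\Z\longrightarrow0.\label{eq:loc2}
\end{gather}
If $f$ is the reduced norm of $u\in\bar B^*$, then
\begin{equation}\label{eq:boundary}
\partial f=[\bL/(\bL\cap u\bL)]-[u\bL/(\bL\cap u\bL)].
\end{equation}
The first map of \eqref{eq:loc2} sends $f\in L_P^*$ to
$\sum_tv_t(f)P(t)$. The last one records the composition factors at the
generic points of curves, so it sends the $F_P$ to the standard basis.

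If $C\not\subseteq D$, then $\Lambda(C)\cong M_N(\bar k(C))$ has only one
simple module. These curves therefore give a surjection $T\to\Div U$. It
sends $\partial f$ to $\dv f|_U$, because the valuation of a determinant
is the length of the cokernel. Let $T_D$ be its kernel. By
\eqref{eq:loc1} we obtain a $\sigma$-equivariant exact sequence
\begin{equation}\label{eq:pic}
T_D\longrightarrow G^1\longrightarrow\Pic U\longrightarrow0.
\end{equation}

Let $\Zs_0\subseteq\Zs$ be generated by the differences $P(t)-P(t')$, for
all $C$ and $P$. It contains the image of the first map of
\eqref{eq:loc2}. Let $V$ be its image in $T$. Then
\begin{equation}\label{eq:TD}
T_D/V=\Zs/\Zs_0\ \oplus\bigoplus_{C\subseteq D,\ P}\Z F_P .
\end{equation}

\begin{lemma}\label{lem:V}
The group $V$ is divisible, and $(\sigma-1)V=V$.
\end{lemma}

\begin{proof}
By \eqref{eq:loc2}, $t\mapsto P(t)$ induces a homomorphism
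$\Pic^0X_P\to T$, and $V$ is the sum of the images. So $V$ is divisible.
The data $X_P$, $\phi$ and $\Ps$ are defined over a finite extension of
$k$, say of degree $j$. The homomorphism then commutes with $\sigma^j$,
and $\sigma^j-1$ is surjective on $\Pic^0X_P$. Since $V$ is
$\sigma$-stable and $\sigma-1$ divides $\sigma^j-1$, the second claim
follows.
\end{proof}

\begin{lemma}\label{lem:presentation}
The group $T_D/V$ is finitely generated. One can compute a finite
presentation of it, and express the class of any module of finite length
in the generators.
\end{lemma}

\begin{proof}
By \eqref{eq:TD} it is enough to find the modules $P$ for $C\subseteq D$
and to treat $\Zs/\Zs_0$.

First let $C\not\subseteq D$. Then $\phi^*\bL$ and $\Ps^N$ are lattices in
the same module, so $N\cdot P(t)=[\Lambda(z)]$ for $z=\phi(t)$. As $\Zs$
is free, $P(t)$ is the element $\rho_z=[\Lambda(z)]/N$, which depends only
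on $z$. Any two points lie on an irreducible curve not contained in $D$.
So these curves contribute exactly the differences $\rho_z-\rho_{z'}$, for
all $z,z'\in S(\bar k)$. For $z\in U$ the element $\rho_z$ is the class of
the unique simple $\Lambda(z)$-module.

Now let $C$ be a component of $D$. By search, find a surjection with
nilpotent kernel from $\Lambda(C)$ onto a product of full matrix algebras
over finite extensions of $\bar k(C)$. It gives all the $P$, and we
compute $X_P$ and $\Ps$ from them. The map
$$\bL|_C\longrightarrow\prod_P\phi_*{\cal E}nd(\Ps)$$
has nilpotent kernel, and its cokernel has finite support. Let $\Sigma$ be
the union of these supports, over all $C\subseteq D$, and of the singular
locus of $D$. For $z\in C\setminus\Sigma$, take fibres of this map at $z$.
We see that the $P(t)$ with $\phi(t)=z$ are distinct and are exactly the
classes of the simple $\Lambda(z)$-modules.

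So $\Zs$ has a basis with three parts: the $\rho_z$ with $z\in U$, the
$P(t)$ with $\phi(t)\in D\setminus\Sigma$, and the finitely many simple
modules at the points of $\Sigma$. Identify all elements of the first part
with one symbol $\rho$. For each $P$, identify the elements $P(t)$ of the
second part with one symbol $s_P$. This gives a computable surjection
$\theta$ from $\Zs$ onto a free group of finite rank, and
$\ker\theta\subseteq\Zs_0$. The subgroup $\theta(\Zs_0)$ is generated by
$$\theta(P(t))-s_P\quad(\phi(t)\in\Sigma),\qquad
\theta(\rho_z)-\rho\quad(z\in D),$$
where $P$ belongs to a component of $D$.

It remains to see that the second family is finite. Let
$z\in C\setminus\Sigma$, and let $m_P$ be the multiplicity of $P$ as a
composition factor of $\Lambda(C)$. Filter the lattice $\bL|_C$ at $z$
according to a composition series. This gives
$[\Lambda(z)]=\sum_Pm_P\sum_{\phi(t)=z}e_tP(t)$, where $e_t$ is the
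ramification index of $\phi$. Hence
$$N\,\theta(\rho_z)=\sum_Pm_P\,[L_P:\bar k(C)]\,s_P,$$
which does not depend on $z$. So it suffices to use the points of $\Sigma$
and one further point on each component of $D$.
\end{proof}

\subsection{Finite quotients}

\begin{lemma}\label{lem:fg}
The group $(G^1)_\sigma$ is finitely generated.
\end{lemma}

\begin{proof}
Take coinvariants in \eqref{eq:pic}. Since $(\Pic U)_\sigma=0$, the group
$(G^1)_\sigma$ is a quotient of $(T_D)_\sigma$. The latter equals
$(T_D/V)_\sigma$ by Lemma~\ref{lem:V}, and this is finitely generated by
Lemma~\ref{lem:presentation}.
\end{proof}

\begin{lemma}\label{lem:modm}
For $m$ prime to $p$, one can compute the finite group $G^1/mG^1$, the
action of $\sigma$ on it, and the class in it of any given element of
$G^1$.
\end{lemma}

\begin{proof}
As $V$ is divisible, Lemma~\ref{lem:presentation} computes the finite
group $T_D/mT_D$. As $\Pic U$ is divisible, \eqref{eq:pic} shows that this
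group maps onto $G^1/mG^1$. By \eqref{eq:loc1}, the kernel consists of the
classes of those elements
$$\partial f-mw\qquad(f\in\bar K^*,\ w\in T)$$
that lie in $T_D$. For a given $f$, a suitable $w$ exists if and only if
$\dv f|_U$ is divisible by $m$. Since $T/T_D=\Div U$ is torsion free, the
resulting class in $T_D/mT_D$ depends only on $f$. It is zero if $f$ is an
$m$th power. The kernel is therefore the image of
$$\{f\in\bar K^*:\ \dv f|_U\in m\Div U\}/\bar K^{*m}=H^1(U,\mu_m).$$
We know the order of this group by Proposition~\ref{prop:facts}(e). So we
can enumerate functions until we have a representative of every class.

Call an element of $T_D$ {\em explicit} if it is written as a combination
of the $F_P$ with $C\subseteq D$ and of modules of finite length. Every
element of $T_D$ can be so written, and Lemma~\ref{lem:presentation} gives
the class of an explicit element. For each representative $f$, search for
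$u\in\bar B^*$ with reduced norm $f$, and form $\partial f$ by
\eqref{eq:boundary}. Then search for an equality $\partial f=w_0+mw$ in
$T$ with $w_0$ explicit. The elements $w_0$ found in this way give the
kernel, and hence $G^1/mG^1$.

Finally, for a given $g\in G^1$, search for an equality $g=w_0+mw$ in $G$
with $w_0$ explicit and $\rk w=0$. One exists, and it gives the class of
$g$. Applying this to the conjugates of the generators gives the action of
$\sigma$.
\end{proof}

The ranks of the elements of $G$ are the multiples of $r_0=\ind\bar B$.

\begin{lemma}\label{lem:r0}
One can compute $r_0$ and a $\bL$-module of rank $r_0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:facts}(b), $r_0$ is the order of $\bar B$ in
$\Br\bar K$. Since $\Pic U$ is divisible, $H^2(U,\mu_N)$ embeds in
$\Br U$, which embeds in $\Br\bar K$. Let $Y\to U$ be the
$\mathrm{PGL}_N$-torsor of trivializations of $\bL|_U$. The cover
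$\mathrm{SL}_N\to\mathrm{PGL}_N$ generates
$H^1(\mathrm{PGL}_N,\mu_N)=\Z/N$. The Leray spectral sequence gives an
exact sequence
$$0\to H^1(U,\mu_N)\to H^1(Y,\mu_N)\to\Z/N\to H^2(U,\mu_N).$$
Up to sign, the last map sends the generator to the obstruction to lifting
$Y$ to an $\mathrm{SL}_N$-torsor. This obstruction maps to the class of
$\bar B$. Therefore
$$r_0=N\,|H^1(U,\mu_N)|\,/\,|H^1(Y,\mu_N)|,$$
which is computable by Proposition~\ref{prop:facts}(e). A module of rank
$r_0$ is then found by search.
\end{proof}

\begin{proposition}\label{prop:bounds}
Given $(S,\Lambda)$, $D$ and $j\ge1$, one can compute a divisor $\iota_j$
of $\iota(S,\Lambda)$, in such a way that $\iota_j=\iota(S,\Lambda)$ for
all large $j$.
\end{proposition}

\begin{proof}
Let $e\in G$ have rank $r_0$, and let $\delta\in(G^1)_\sigma$ be the class
of $(\sigma-1)e$. The elements of rank $ir_0$ are the $ie+g$ with
$g\in G^1$. Such an element is invariant if and only if
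$i(\sigma-1)e=-(\sigma-1)g$. Hence
$$\iota(S,\Lambda)=r_0\cdot\mathrm{ord}(\delta).$$
The class of $\bL$ is invariant and has rank $N$, so $N\delta=0$.

Let $\iota_j$ be $r_0$ times the order of $\delta$ in
$(G^1/N^jG^1)_\sigma=(G^1)_\sigma/N^j(G^1)_\sigma$. This number divides
$\iota(S,\Lambda)$, and it is computable by Lemmas~\ref{lem:modm}
and~\ref{lem:r0}. By Lemma~\ref{lem:fg}, the group $N^j(G^1)_\sigma$ has
no nonzero element killed by $N$ when $j$ is large. For such $j$ the two
orders of $\delta$ agree.
\end{proof}

\section{Finding a minimal left ideal in $\A$}\label{sec:alg}

Let $\A$ be as in Theorem~\ref{thm:main}. Its centre $K$ is found by
linear algebra. It is a finite extension of $\F_q(x,y)$, and so it is a
function field of the kind considered above. The algorithm interleaves all
the computations of Steps 1--3 below.

\noindent\hrulefill

\begin{enumerate}
\item List the models $(S,\Lambda)$ of $\A$. For each of them, use
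Proposition~\ref{prop:facts}(f) to find divisors generating $\NS\bar S$.
Choose a $\sigma$-stable curve $D$ containing their supports and the locus
where $\bL$ is not Azumaya.
\item Whenever $D$ has been found for a model, compute the numbers
$\iota_1,\iota_2,\dots$ of Proposition~\ref{prop:bounds}.
\item List the nonzero elements $a\in\A$ and compute their ranks.
\item Stop when a rank from Step 3 equals a number from Step 2. Output
this number, the left ideal $\A a$, and the isomorphism given by the
action of $\A$ on $\A a$.
\end{enumerate}

\noindent\hrulefill

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:divides} and Proposition~\ref{prop:bounds}, every number from
Step 2 divides $\ind\A$. Every rank from Step 3 is a positive multiple of
$\ind\A$. So if the algorithm stops, the common value is $\ind\A$ and
$\A a$ is a minimal left ideal. Linear algebra then gives the division
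algebra $\End_\A(\A a)$, a basis of $\A a$ over it, and hence the
isomorphism.

Suppose that the Tate conjecture for divisors holds for $K$, as it does
for $K=\F_q(x,y)$. Then Step 1 finds $D$ for every model. By
Theorem~\ref{thm:formula}, the list contains a model with
$\iota(S,\Lambda)=\ind\A$. For this model, Step 2 eventually produces
$\ind\A$. Step 3 eventually produces an element of that rank. So the
algorithm stops. Note that it never needs to recognize which models are
regular.
\end{proof}

\section{Zero divisors of exponential degree}\label{sec:lower}

We construct split quaternion algebras in which every zero divisor yields
an isogeny between two distant elliptic curves.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k=\F_{q^j}$. The Legendre curves $v^2=w(w-1)(w-\lambda)$ over $k$
represent at least $(q^j-2)/6$ isomorphism classes over $\bar k$. By
Hasse's bound and Tate's theorem \cite{Tate}, they fall into at most
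$4q^{j/2}+1$ isogeny classes over $k$. So one isogeny class contains
$\Omega(q^{j/2})$ isomorphism classes. On the other hand, the isogenies of
degree at most $d$ from a given curve reach only $d^{O(1)}$ curves. Hence
there is an absolute constant $c_0>0$ with the following property. For
large $j$ there are $k$-isogenous Legendre curves $E_1,E_2$ such that
every isogeny $\bar E_1\to\bar E_2$ has degree at least $q^{c_0j}$. Denote
their coordinates by $w_i,v_i$.

Let $\psi:E_1\to E_2$ be a $k$-isogeny of least degree. It does not factor
through multiplication by $2$. So there is a point $\varepsilon_1$ of
order $2$ with $\varepsilon_2=\psi(\varepsilon_1)\ne0$. Both points are
$k$-rational. Let $\tau$ be translation by $(\varepsilon_1,0)$ on
$E_1\times E_2$. Put $L=k(E_1\times E_2)$, and let $K_j$ be the fixed
field of $\tau$. It is the function field of the abelian surface
$(E_1/\langle\varepsilon_1\rangle)\times E_2$.

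Let $\Gamma$ be the graph of $\psi$, and put
$$D_1=\mathrm{pr}_1^*\psi^*([\varepsilon_2]-[0]),\qquad
D_2=\mathrm{pr}_2^*([\varepsilon_2]-[0]).$$
Then $\tau D_1=-D_1$ and $\tau D_2=D_2$. The divisor $\tau\Gamma-\Gamma$
is the pull-back of $[\varepsilon_2]-[0]$ under
$\mathrm{pr}_2-\psi\,\mathrm{pr}_1$. Pull-back on $\Pic^0$ is additive in
the homomorphism, so this divisor is linearly equivalent to $D_1+D_2$.
Choose $g\in L$ with $\dv g=D_1+D_2+\Gamma-\tau\Gamma$. Then
$f=g\cdot\tau(g)$ has divisor $2D_2$, and so it is a constant multiple of
$w_2-w_2(\varepsilon_2)$. Define
$$\A_j=L\oplus Lu,\qquad u^2=f,\qquad u\ell=\tau(\ell)u\quad(\ell\in L).$$
Since $f$ is a norm from $L$, we have $\A_j\cong M_2(K_j)$.

Put $x=w_1+\tau(w_1)$ and $y=w_2$. Over $k(x,y)$, the $16$ monomials in
$w_1,v_1,v_2,u$ with exponents $0$ or $1$ form a basis of $\A_j$. Its
structure constants have degree bounded independently of $j$. Multiplying
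by a basis of $k$ over $\F_q$, we get a basis over $\F_q(x,y)$ with $16j$
elements and structure constants of degree $O(j)$.

Let $a+a'u$ be a zero divisor whose coordinates have numerators and
denominators of degree at most $d$, where $d\ge1$. Its reduced norm
vanishes, so $g'=a/a'$ satisfies $g'\cdot\tau(g')=f$. After clearing
denominators, $a$ and $a'$ are polynomials of degree $O(jd)$ in
$x,y,w_1,v_1,v_2$. So the divisors of zeros and poles of $g'$ have degree
$O(jd)$ over each factor of $E_1\times E_2$.

The divisor $\dv g'-D_2$ changes sign under $\tau$. It therefore equals
$\Gamma'-\tau\Gamma'$, where $\Gamma'$ is its positive part. The degrees
$d_1,d_2$ of $\Gamma'$ over the two factors are $O(jd)$. Consider the
homomorphism
$$\psi':\bar E_1\to\Pic^0\bar E_2=\bar E_2,\qquad
z\mapsto[\Gamma'|_{\{z\}\times E_2}]-[\Gamma'|_{\{0\}\times E_2}].$$
Restricting the linear equivalence of $\Gamma'-\tau\Gamma'$ and $-D_2$ to
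$\{0\}\times E_2$ gives $\psi'(\varepsilon_1)=\varepsilon_2$. Thus $\psi'$
is an isogeny. The self-intersection of $\Gamma'$ is
$2d_1d_2-2\deg\psi'$. It is nonnegative, because $\Gamma'$ is effective on
an abelian surface. Hence
$$q^{c_0j}\le\deg\psi'\le d_1d_2=O(j^2d^2).$$
For large $j$ this gives $d\ge q^{cj}$ with $c=c_0/3$.
\end{proof}

\end{document}
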